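\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ol}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator\FSym{FSym}
\DeclareMathOperator\FAlt{FAlt}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\spr{sp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}[lem]{Remark}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{not*}{Notation}

\begin{document}
\title{Invariable generation and the subgroups of the Houghton groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox showed that, for $n\ge2$, the Houghton group $H_n$ is invariably generated by $d(H_n)$ elements and its finite index subgroups are finitely invariably generated (FIG). We prove that every finitely generated subgroup of $H_n$ is FIG, and we determine which of the other subgroups are invariably generated. A transitive $d$-generated subgroup is invariably generated by $d$ elements; this applies to all subgroups of finite index. A $d$-generated subgroup without finite orbits is invariably generated by $2d-1$ elements, and this bound is sharp for every $d$.
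\end{abstract}
\maketitle

\section{Introduction}
A subset $S$ of a group $G$ \emph{invariably generates} $G$ if no proper subgroup contains a conjugate of every element of $S$. The group is called IG if it has such a subset, and FIG if it has a finite one. We write $d(G)$ and $d_I(G)$ for the least sizes of a generating set and of an invariable generating set. By Jordan's theorem finite groups are IG, and both IG and FIG are closed under extensions \cite{W1,KLS}. Neither passes to subgroups. Wiegold \cite{W2} showed this using the group now called $H_3$, and Minasyan \cite{Min} and Goffer and Lazarovich \cite{GL} gave examples in which the subgroup has finite index. The last two papers also contain finitely generated IG groups that are not FIG.

Cox \cite{Cox} asked for classes of groups in which IG and FIG pass to finite index subgroups, and for classes in which every finitely generated IG group is FIG. These are his questions (Q1) and (Q2). For the Houghton groups $H_n$ with $n\ge2$, he proved that $d_I(H_n)=d(H_n)$ and that every group commensurable to $H_n$ is FIG. He later showed that $d(U)\in\{d(H_n),d(H_n)+1\}$ whenever $U$ has finite index in $H_n$ \cite{Cox2}. The structure and finiteness properties of the subgroups of full Hirsch length were found by Cox, Kropholler and Martino \cite{CKM}. Invariable generation of wreath products, some of which embed in $H_2$, is treated in \cite{Cox3}. Here we consider all subgroups of $H_n$.

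\begin{not*}
Permutations act on the right, $a^b:=b^{-1}ab$ and $[a,b]:=a^{-1}a^b$. The finitely supported permutations of a set $X$ form the group $\FSym(X)$, and the even ones form $\FAlt(X)$. Let $\N:=\{1,2,\ldots\}$ and $X_n:=\{1,\ldots,n\}\times\N$. The \emph{rays} of $X_n$ are the sets $R_i:=\{i\}\times\N$.
\end{not*}

\begin{defn*}
The group $H_n$ consists of those $f\in\Sym(X_n)$ for which there are integers $t_1(f),\ldots,t_n(f)$ with $(i,j)f=(i,j+t_i(f))$ for all large $j$. The ray $R_i$ is \emph{active} for $G\le H_n$ if $t_i(G)\ne\{0\}$.
\end{defn*}

The maps $t_i$ are homomorphisms, and their kernels intersect in $\FSym(X_n)$. Our first theorem shows that the subgroups of the Houghton groups form a class as in both (Q1) and (Q2). Two groups are \emph{commensurable} if they have isomorphic subgroups of finite index.

\begin{theorem}\label{A}
Let $n\in\N$ and $G\le H_n$. Then $G$ is FIG if and only if it is finitely generated. Moreover, the following are equivalent:
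\begin{enumerate}[(a)]
\item $G$ is IG;
\item $G$ induces a finitely generated group on each of its orbits;
\item no orbit of $G$ meets an inactive ray in an infinite set.
\end{enumerate}
If $G$ is IG, or FIG, then so is every group commensurable to $G$.
\end{theorem}

We next bound the number of invariable generators.

\begin{theorem}\label{B}
Let $G\le H_n$ be finitely generated.
\begin{enumerate}[(i)]
\item If $G$ is transitive on $X_n$, then $d_I(G)=d(G)$.
\item If $G$ has no finite orbits, then $d_I(G)\le 2d(G)-1$. For each value of $d(G)$, equality holds for some $n$ and some such $G$.
\end{enumerate}
\end{theorem}

For $n\ge2$, a finite index subgroup $U$ of $H_n$ is finitely generated and contains $\FAlt(X_n)$, so (i) gives $d_I(U)=d(U)$. If finite orbits are allowed there is no bound in terms of $d(G)$, because $d_I$ is unbounded on $2$-generated finite groups \cite[Prop.~2.5]{KLS2}. Even then, a virtually metabelian quotient determines $d_I(G)$ to within one. Let $\Res(G)$ be the intersection of the finite index subgroups of $G$.

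\begin{theorem}\label{C}
Let $\Gamma$ be a finitely generated group commensurable to a subgroup of $H_n$. Then $\Gamma/\Res(\Gamma)$ is virtually metabelian, and
\[d_I(\Gamma/\Res(\Gamma))\le d_I(\Gamma)\le d_I(\Gamma/\Res(\Gamma))+1<\infty.\]
Both values occur for subgroups of $H_2$.
\end{theorem}

Call $G\le H_n$ \emph{essential} if every ray is active and every orbit is infinite. The theorems rest on the following statement, in which fixed points count as finite cycles.

\begin{prop*}
Let $G\le H_n$ be essential and $K:=G\cap\FSym(X_n)$. Let $g,x\in G$, where $g$ has no finite cycles. Then there is $k\in[K,g]K'$ such that the following holds for all large $N$: if $H\le G$ satisfies $HK'=G$ and contains a conjugate of $g^Nxk$, then $H=G$.
\end{prop*}

Section 2 describes essential groups, and Section 3 proves the Proposition by showing that $H$ is dense in $G$. Theorems \ref{A} and \ref{C} are deduced in Section 4. Section 5 contains the proof of Theorem \ref{B} and the examples.

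\section{The structure of essential subgroups}
Each $f\in H_n$ has only finitely many cycles of length greater than one. If $t_i(f)\ne0$, then almost all points of $R_i$ lie on infinite cycles of $f$. Call $f$ \emph{generic} if every $t_i(f)$ is non-zero, or equivalently if $f$ has finitely many cycles. A group for which all rays are active contains a generic element, since $\Z^r$ is not a finite union of subgroups of infinite index.

\begin{lem}\label{reduce}
Suppose that $G\le H_n$ has an infinite orbit and satisfies condition (c) of Theorem \ref{A}. Then the group induced by $G$ on the union $X^\infty$ of its infinite orbits is, after relabelling, an essential subgroup of some $H_{n'}$.
\end{lem}
\begin{proof}
Each active ray is almost contained in finitely many infinite orbits, and by (c) each infinite orbit meets some active ray in an infinite set. So there are finitely many infinite orbits, and $X^\infty$ consists of a tail of each active ray together with a finite set. Attach this finite set to the start of one of the tails.
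\end{proof}

For the rest of this section $G$ is essential and $K:=G\cap\FSym(X_n)$, so that $G/K$ is free abelian of finite rank. Consider the $G$-invariant partitions of $X_n$ into finite parts. Let $f\in G$ be generic. A part containing $p$ and $pf^j$ is $f^j$-invariant, so no part meets an infinite cycle of $f$ twice. The parts therefore have uniformly bounded size. By Zorn's lemma there is such a partition that admits no coarser one. We call it \emph{maximal for $G$}.

For subgroups of full Hirsch length, the next lemma and the finite generation in Lemma \ref{fg} correspond to results of \cite{CKM}. As there, the main tool is the Jordan--Wielandt theorem: a primitive group on an infinite set $O$ that meets $\FSym(O)$ non-trivially contains $\FAlt(O)$ \cite[\S3.3]{DM}. We also use that every automorphism of $\FAlt(O)$ is induced by a permutation of $O$ \cite[\S8.2]{DM}.

\begin{lem}\label{structure}
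Let $Y$ be any partition that is maximal for $G$. Then $Y=Y_0\sqcup O_1\sqcup\cdots\sqcup O_\nu$ for some $\nu\ge0$, where $K$ fixes each point of $Y_0$ and the $O_j$ are infinite $K$-orbits. The group induced on $Y$ by $K'$ is $\prod_j\FAlt(O_j)$.
\end{lem}
\begin{proof}
A finite $K$-orbit in $Y$ is a singleton, as otherwise merging each finite orbit would contradict maximality. A generic $f\in G$ permutes the $K$-orbits in finitely many cycles. An infinite $K$-orbit contains two points of one cycle of $f$, and so is preserved by a non-zero power of $f$. Hence there are finitely many infinite $K$-orbits.

Let $O$ be one of them and let $G_O$ be its setwise stabiliser. A block $\Delta\subsetneq O$ for $G_O$ is moved off itself by an element of $K$, and so is finite. Its $G$-translates are pairwise equal or disjoint, so maximality gives $|\Delta|=1$. Thus $G_O$ is primitive on $O$, and induces a group containing $\FAlt(O)$. The group induced by $K$ is a non-trivial normal subgroup of this, and so also contains $\FAlt(O)$.

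Therefore $K'$ induces a subdirect product of the non-abelian simple groups $\FAlt(O_j)$. This is the full product unless two projections have the same kernel. In that case the resulting isomorphism $\FAlt(O_i)\to\FAlt(O_j)$ comes from a bijection $O_i\to O_j$, so two distinct points have the same stabiliser in $K'$. But having the same stabiliser in $K'$ is a $G$-invariant equivalence relation on $\bigcup_jO_j$, and each of its classes meets each $O_j$ at most once. This contradicts maximality.
\end{proof}

We fix such a partition $Y$. An element of $G$ has a finite cycle on $X_n$ exactly when it has one on $Y$.

\begin{lem}\label{nofinite}
If $f\in G$ is generic, then for some $q\in\N$ the coset $f^qK'$ contains an element with no finite cycles.
\end{lem}
\begin{proof}
On each of its orbits in $Y_0$, the group $G$ induces an infinite abelian regular group. Since $f$ has finitely many cycles, all its cycles in $Y_0$ are infinite. Choose an even $q$ such that $f^{q/2}$ preserves each $O_j$. Then $f^q$ has finitely many cycles on $O_j$, and at least two are infinite. Multiplying by suitable transpositions merges the finite cycles into an infinite one. A further transposition joining two different infinite cycles creates no finite cycle, so we can use an even number of transpositions in each $O_j$. Now apply Lemma \ref{structure}.
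\end{proof}

\begin{not*}
Fix $g\in G$ with no finite cycles. It is generic, so it has a finite number $\tau$ of cycles on $Y$. Choose $\ell\colon Y\to\Z$ with $\ell(pg)=\ell(p)+1$, and pull $\ell$ back to $X_n$. We call $\ell(p)$ the \emph{level} of $p$. Each level contains finitely many points. For $A\le K$, let $A[i,j]$ be the finite group of elements of $A$ supported in levels $i,\ldots,j$, and define $A[i,\infty)$ similarly.

Let $B$ be the kernel of the action of $K$ on $Y$, and let $D:=B\cap K'$. These groups are normal in $G$ and preserve each level. For $A\in\{B,D\}$, let $T(A)$ be the finite group induced by $A[0,\infty)$ on level $0$ of $X_n$.
\end{not*}

The function $j\mapsto\ell((i,j))-j/t_i(g)$ is eventually periodic. Consequently each element of $G$ changes levels by a bounded amount.

\begin{lem}\label{leading}
Let $A\in\{B,D\}$ and let $m$ be sufficiently large. If $j-i\ge m$, then $A[i,j]$ is generated by the groups $A[u,u+m]$ with $i\le u\le j-m$, and $|A[i,j]|\ge|T(A)|^{j-i-m+1}$.
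\end{lem}
\begin{proof}
Take $m$ so large that $A[0,m]$ induces all of $T(A)$. Restriction to level $i$ is a homomorphism on $A[i,j]$ with kernel $A[i+1,j]$. Its image has order $|T(A)|$ and is already the image of $A[i,i+m]$. Use induction on $j-i$.
\end{proof}

\begin{not*}
A power of $g$ preserves each $O_j$. So we can choose $m_0$ such that any $m_0$ consecutive levels contain at least $\tau+3$ points of each $O_j$. Let
\[\Delta_{j,i}:=\{p\in O_j\;:\;i\le\ell(p)\le i+m_0\}.\]
Fix $m$ so large that Lemma \ref{leading} holds for $B$ and $D$, and that the group induced on $Y$ by $F:=K'[-m,m]$ contains every $\FAlt(\Delta_{j,0})$. Then the group induced by $F^{g^i}$ contains every $\FAlt(\Delta_{j,i})$.
\end{not*}

\begin{lem}\label{fg}
The $\langle g\rangle$-conjugates of $F$ generate $K'$, and $K$ is generated by the $\langle g\rangle$-conjugates of a finite set. The group $G$ is finitely generated and $\Res(G)=K'$.
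\end{lem}
\begin{proof}
The groups $F^{g^i}$ generate a subgroup of $K'$ which contains $D$, by Lemma \ref{leading}, and induces $\prod_j\FAlt(O_j)$ on $Y$. This subgroup is therefore $K'$. Also $B$ is generated by the $\langle g\rangle$-conjugates of $B[0,m]$, and $|K:K'B|\le2^\nu$. This gives the claims about generation.

Finitely generated metabelian groups are residually finite \cite{Hall}, so $\Res(G)\le K'$. Conversely, take $a,b\in K$ and a finite quotient of $G$. For a suitable large $j$, the element $g^j$ is trivial in the quotient and $a^{g^j}$ has support disjoint from that of $b$. So $[a,b]$ is trivial in the quotient.
\end{proof}

\section{An element lying in no proper supplement}
We now prove the Proposition, keeping the notation of Section 2.

\begin{rem}\label{nil}
If $P$ is nilpotent and $U\le P$ satisfies $UP'=P$, then $U=P$. Taking $P=K/[K,K']$, we see that if $HK'=G$ and $[K,K']\le H$, then $H=G$.
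\end{rem}

For $H\le G$, let $\ol H$ be the group of permutations of $X_n$ that agree on each finite set with some element of $H$. This is the closure of $H$ in $\Sym(X_n)$ for pointwise convergence, and $(\ol H)'\le\ol{H'}$. For $a\in K$, the conjugate $a^f$ depends only on the restriction of $f$ to the support of $a$. So if $H$ normalises a subgroup of $K$, then so does $\ol H$.

\begin{lem}\label{dense}
If $HK'=G$ and $G\le\ol H$, then $H=G$.
\end{lem}
\begin{proof}
The group $L:=H\cap K$ is normalised by $\ol H$, and hence by $G$. Also $K'\le\ol{H'}\le\ol L$. Given $a\in K$ and $b\in K'$, choose $l\in L$ agreeing with $b$ on the support of $a$. Then $[a,b]=[a,l]\in L$, and Remark \ref{nil} applies.
\end{proof}

To construct $k$ we store many elements in a single one and recover their commutators by shifting. This device is due to B.~H.~and H.~Neumann \cite{NN}. A version of it is used for Houghton groups in \cite{Cox2}.

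\begin{not*}
Given $w\in\N$, put $s_i:=(2^i-1)(4w+1)$. For $a_0,\ldots,a_r\in K[-w,w]$ let $\spr(a_0,\ldots,a_r):=\prod_{i=0}^r a_i^{g^{s_i}}$. The factors have disjoint supports.
\end{not*}

\begin{lem}\label{spread}
Let $a=\spr(a_0,\ldots,a_r)$ and $b=\spr(b_0,\ldots,b_r)$. If $i\ne j$ and $|v|\le2w$, then $[a^{g^{v-s_i}},b^{g^{-s_j}}]=[a_i^{g^v},b_j]$.
\end{lem}
\begin{proof}
After these shifts, the factors coming from $a_{i'}$ and $b_{j'}$ are supported in intervals of levels of radius $w$. The centres of these intervals differ by
\[v+(4w+1)(2^{i'}+2^j-2^i-2^{j'}).\]
As $i\ne j$, the last bracket vanishes only for $(i',j')=(i,j)$. For every other pair the two intervals are disjoint.
\end{proof}

\begin{lem}\label{choosek}
Given $x\in G$, there are $k\in[K,g]K'$, $e\in\N$ and a finite set $J\subset\Z$ containing $0$ such that $c:=[g^e,xk]$ satisfies $F\le\langle[c^{g^u},c^{g^v}]\;:\;u,v\in J\rangle$.
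\end{lem}
\begin{proof}
Since $F$ is a finite subgroup of $K'$, there are $k_1,\ldots,k_r\in K$ with $F\le\langle[k_i,k_j^{-1}]:i\ne j\rangle$. By adding a term we may assume that $k_1\cdots k_r=1$. Choose $w_1$ with all $k_i\in K[-w_1,w_1]$, and set
\[e:=2w_1+1,\qquad c_0:=[g^e,x],\qquad c_i:=(k_i^{-1})^{g^e}k_i\quad(1\le i\le r).\]
Take $w\ge e+w_1$ with $c_0\in K[-w,w]$, and let $k:=\spr(1,k_1,\ldots,k_r)$. Modulo $[K,g]K'$ we have $k\equiv k_1\cdots k_r=1$. Moreover
\[c=[g^e,k][g^e,x]^k=(k^{-1})^{g^e}c_0k=\spr(c_0,\ldots,c_r).\]
For distinct $i,j\ge1$, Lemma \ref{spread} and a comparison of supports give
\[[c^{g^{e-s_i}},c^{g^{-s_j}}]=[c_i^{g^e},c_j]=[k_i,k_j^{-1}]^{g^e}.\]
Conjugating by $g^{-e}$ completes the proof.
\end{proof}

\begin{not*}
Let $y:=xk$ and $\lambda:=|T(D)|$. Choose an integer $C\ge m$ such that:
\begin{enumerate}[(i)]
\item $c^{g^u}\in K[-C,C]$ for all $u\in J$;
\item $y$ changes levels by at most $C$;
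\item $pgy=pyg$ whenever $\ell(p)\ge C$.
\end{enumerate}
Fix any $N>3C$ with $2^N>\lambda^{3C}$, and let $z:=g^Ny$. Let $H\le G$ satisfy $HK'=G$ and contain a conjugate of $z$. After conjugating $H$, we may assume that $z\in H$. Put $L:=H\cap K$. Finally, fix $h\in H\cap gK$ and $i_0$ such that $h$ agrees with $g$ on all levels $\ge i_0$.
\end{not*}

Conditions (ii) and (iii) give
\begin{equation}\label{move}
N-C\le\ell(pz)-\ell(p)\le N+C\ \text{ for all }p,\qquad pgz=pzg\ \text{ if }\ell(p)\ge-C.
\end{equation}
In particular $z$ has no finite cycles, so $H$ is essential. If $a\in K$ is supported in $N-C$ consecutive levels, then its $\langle z\rangle$-conjugates have disjoint supports, and we can define permutations
\[a^+:=\prod_{j\ge0}a^{z^j},\qquad a^\infty:=\prod_{j\in\Z}a^{z^j}.\]
The map $a\mapsto a^+$ is a homomorphism on each $K[i,i+N-C-1]$, and in particular on $K[-C,C]$. By \eqref{move},
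\begin{equation}\label{shift}
(a^{g^u})^+=(a^+)^{g^u}\quad\text{if $a$ and $a^{g^u}$ are supported in levels $\ge-C$.}
\end{equation}

In \cite[\S3]{Cox}, elements that repeat a given permutation along a long stretch of a ray are built from powers of two elements of infinite order. The next lemma is a limiting form of that idea.

\begin{lem}\label{periodic}
If $i\ge0$ and $a\in F^{g^i}$, then $a^+\in\ol LK$ and $a^\infty\in\ol L$.
\end{lem}
\begin{proof}
The set $\Sigma:=\ol HK$ is a group containing $G$, and $K$ is normal in it. Choose $b\in K$ with $g^eb\in H$. Since $(g^e)^z=(g^e)^y=g^ec$, we have
\[(g^eb)^{z^j}=g^e\,c\,c^z\cdots c^{z^{j-1}}\,b^{z^j}.\]
These elements of $H$ converge to $g^ec^+$ as $j\to\infty$, so $c^+\in\Sigma$. By \eqref{shift}, $(c^{g^u})^+\in\Sigma$ for all $u\in J$. Lemma \ref{choosek} now gives $a^+\in\Sigma'$ for $a\in F$, and \eqref{shift} extends this to $a\in F^{g^i}$. As $H'\le L$, we have $\Sigma'\le(\ol H)'K\le\ol LK$, which proves the first claim.

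Now take $b'\in K$ with $a^+b'\in\ol L$. The elements $(a^+b')^{z^{-j}}$ lie in $\ol L$ and converge to $a^\infty$.
\end{proof}

We use the elements $a^\infty$ to control the action of $H$ on $Y$, and then the elements $a^+$ to control its action within the parts.

\begin{lem}\label{top}
We have $HD=G$.
\end{lem}
\begin{proof}
Let $i\ge0$ and $\sigma\in\FAlt(\Delta_{j,i})$. Some element of $F^{g^i}$ induces $\sigma$ on $Y$. So the $\langle z\rangle$-translates of $\Delta_{j,i}$ are disjoint and, by Lemma \ref{periodic}, some element of $\ol L$ induces $\sigma^\infty:=\prod_{u\in\Z}\sigma^{z^u}$. Since $L$ and $\ol L$ have the same orbits, the points of $O_j$ of non-negative level lie in one $L$-orbit. The element $z$ normalises $L$, permutes the $O_j$ and raises levels. Hence $L$ is transitive on each $O_j$.

We claim that $Y$ is maximal for $H$. Let $\approx$ be an $H$-invariant equivalence relation on $Y$ with finite classes. It is also $\ol H$-invariant. A power of $z$ moves any given class into levels $\ge i_0$. There it cannot contain both $p$ and $pg^u=ph^u$ with $u>0$, since it would then be infinite. So each class has at most $\tau$ points.

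Suppose that $p\approx p'$, where $p\ne p'$ and $p\notin Y_0$. After applying a power of $z$, we may assume that $p\in\Delta:=\Delta_{j,i}$ with $i\ge0$. As classes are finite, $p$ and $p'$ lie on different cycles of $z$. The cycle through $p'$ meets $\Delta$ at most once. Let $\Delta^*$ be the set of points of $\Delta$ not on this cycle. For $\sigma\in\FAlt(\Delta^*)$, the permutation $\sigma^\infty$ fixes $p'$ and sends $p$ to $p\sigma$. Thus the class of $p'$ contains $\Delta^*$, which has more than $\tau$ points. This is a contradiction.

So every non-trivial class lies in $Y_0$. Then $K$ preserves $\approx$, and hence so does $G=HK$. Therefore $\approx$ is trivial, as claimed. Lemma \ref{structure}, applied to $H$, shows that $L'$ induces $\prod_j\FAlt(O_j)$ on $Y$. Hence $K'=L'D$ and $G=HK'=HD$.
\end{proof}

The last step is a counting argument. It compares entropies, in the spirit of Kitchens' work on group shifts \cite{Kit}.

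\begin{lem}\label{bottom}
We have $D\le\ol H$.
\end{lem}
\begin{proof}
Let $E:=\ol H\cap D$, which is normalised by $H$. Conjugation by $h$ shows that $E[i,j]^g=E[i+1,j+1]$ for $i\ge i_0$. So the group induced on level $i$ by $E[i,\infty)$ has the same order $\mu$ for all $i\ge i_0$. It is a subgroup of the group of order $\lambda$ induced by $D[i,\infty)$. We will show that $\mu=\lambda$.

Let $W:=D[0,N-C-1]$. By Lemma \ref{leading}, $|W|\ge\lambda^{N-2C}$ and $W$ is generated by subgroups of the groups $F^{g^i}$ with $i\ge0$. Lemmas \ref{periodic} and \ref{top} therefore give $a^+\in\ol HK=\ol HD$ for every $a\in W$. Choose $u_a\in\ol H\cap a^+D$. Since $(a^+)^z=a^+a^{-1}$, the set $\ol H\cap a^+D$ is invariant under conjugation by $z$. Thus $[u_a,z]\in E$ and, after conjugating by a power of $z$, we may assume that $u_a$ is supported in levels $\ge i_0$. Choose $i_1\ge i_0$ with $[u_a,z]\in E[i_0,i_1]$ for all $a\in W$. By \eqref{move} we obtain a map
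\[W\times E[i_0,i_1]\to E[i_0,i_1+N+C],\qquad(a,b)\mapsto[u_ab,z]=b^{-1}[u_a,z]b^z.\]

This map is injective. Indeed, suppose that $u=u_ab$ and $u'=u_{a'}b'$ satisfy $[u,z]=[u',z]$. Then $u'u^{-1}$ commutes with $z$. It fixes all points of level below $i_0$, and every cycle of $z$ contains such a point, so $u=u'$. It follows that $(a^{-1}a')^+$ has finite support. Hence $a=a'$, and then $b=b'$.

We have $|E[i,j]|\le\mu|E[i+1,j]|$ for $i\ge i_0$. Therefore
\begin{align*}
\lambda^{N-2C}|E[i_0,i_1]|&\le|E[i_0,i_1+N+C]|\\
&\le\mu^{N+C}|E[i_0+N+C,i_1+N+C]|=\mu^{N+C}|E[i_0,i_1]|.
\end{align*}
If $\mu\ne\lambda$, then $\mu\le\lambda/2$ and so $2^{N+C}\le\lambda^{3C}$. This contradicts the choice of $N$.

Now let $b\in D[i_0,\infty)$. Since $\mu=\lambda$, we can correct $b$ one level at a time to find, for each $j\ge i_0$, an element $b_j\in E$ with $bb_j^{-1}\in D[j,\infty)$. The $b_j$ converge to $b$, so $b\in\ol H$. Every element of $D$ is $\langle z\rangle$-conjugate into $D[i_0,\infty)$, and the lemma follows.
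\end{proof}

Lemmas \ref{top} and \ref{bottom} give $G\le\ol H$, so $H=G$ by Lemma \ref{dense}. The Proposition is proved.

\section{Invariable generation for arbitrary subgroups of $H_n$}
We use the fact that finitely generated virtually metabelian groups are FIG \cite[\S2]{KLS}.

\begin{proof}[Proof of Theorem \ref{C}]
We may assume that $\Gamma$ is infinite. Identify a finite index subgroup of $\Gamma$ with some $G_1\le H_n$. Being finitely generated, $G_1$ fixes almost all points of its inactive rays. So only finitely many of its finite orbits are not singletons. Hence $\Gamma$ has a normal subgroup $G\le G_1$ of finite index that acts faithfully on the union of its infinite orbits. Condition (c) holds for $G$, so by Lemma \ref{reduce} we may regard $G$ as essential. Then $\Res(\Gamma)=\Res(G)=K'$ by Lemma \ref{fg}. Thus $\Gamma/\Res(\Gamma)$ is virtually metabelian, and so FIG.

The first inequality holds for every quotient. For the second, lift an invariable generating set of $\Gamma/K'$ and adjoin an element $z=g^Nxk$ provided by Lemma \ref{nofinite} and the Proposition. Let $H\le\Gamma$ contain a conjugate of each of these elements. We may assume that $z\in H$. Then $HK'=\Gamma$, so $(H\cap G)K'=G$. The Proposition gives $G\le H$, and hence $H=\Gamma$.

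Finite groups attain the smaller value, and the group in Lemma \ref{ex1} below attains the larger.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The assertions about FIG follow from Theorem \ref{C}.

Suppose that an orbit $O$ meets an inactive ray in an infinite set. Then any finitely many elements of $G$ have a common fixed point in $O$. So (b) fails. Also the stabiliser of a point of $O$ meets every conjugacy class, so (a) fails.

Now assume (c), and let $A$ be the kernel of the action of $G$ on the union of its infinite orbits. By Lemmas \ref{reduce} and \ref{fg}, $G/A$ is finitely generated, which gives (b). Moreover $G/A$ is FIG by Theorem \ref{C}. An element of $A$ fixes almost all points of every ray, so it is supported on finitely many finite orbits. Hence $A$ is a union of finite normal subgroups of $G$.

Let $H\le G$ meet every conjugacy class, so that $HA=G$. Let $A_0$ be a finite normal subgroup of $G$. Jordan's theorem, applied to $G/C_G(A_0)$, gives $HC_G(A_0)=G$. So $H\cap A_0$ is normal in $G$. It meets every conjugacy class contained in $A_0$, and hence equals $A_0$. Thus $A\le H$ and $H=G$, which proves (a).

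Finally, a finite index subgroup of $G$ has the same active rays as $G$, and so inherits (c). Since IG is closed under finite extensions, it passes to all groups commensurable to $G$.
\end{proof}

\section{The size of an invariable generating set}
Let $G\le H_n$ be finitely generated with no finite orbits. An inactive ray would contain a point fixed by $G$, so $G$ is essential. We keep the notation $K$, $Y$ and $Y_0$ of Section 2. Theorem \ref{B} is clear for cyclic groups, so assume that $d:=d(G)\ge2$.

\begin{not*}
By Nielsen moves and the Euclidean algorithm, choose generators $x_1,\ldots,x_d$ with $t_1(x_j)=0$ for $j\ge2$. For each $i$, the number $t_i(x_1x_2^{u_2}\cdots x_d^{u_d})$ is a non-zero affine function of $(u_2,\ldots,u_d)$. So we may also assume that $x_1$ is generic.
\end{not*}

\begin{lem}\label{cyclic}
Let $Q=\langle y_1,\ldots,y_d\rangle$. If the normal closure $P$ of $\{y_2,\ldots,y_d\}$ is nilpotent, then $y_1,\ldots,y_d$ invariably generate $Q$.
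\end{lem}
\begin{proof}
It suffices to consider a subgroup $U$ containing $y_1$ and conjugates of the other $y_j$. Since $Q=\langle y_1\rangle P$, these are $\langle y_1\rangle$-conjugates modulo $P'$. So $(U\cap P)P'=P$, and $P\le U$ by Remark \ref{nil}.
\end{proof}

If $G$ is transitive, then $Y_0=\emptyset$ or $Y_0=Y$. The next two lemmas therefore prove Theorem \ref{B}(i).

\begin{lem}
If $G$ is transitive and $Y_0=\emptyset$, then $d_I(G)=d$.
\end{lem}
\begin{proof}
By Lemma \ref{fg}, $K$ is generated by elements whose supports have bounded size. By Lemma \ref{structure}, each of these is $K'$-conjugate to an element supported in one fixed finite set. So $K/K'$ is finite, and its centraliser $Z$ has finite index in $G$. The group $Z/K'$ is nilpotent, as $K/K'$ is central in it and $Z/K$ is abelian.

We claim that every $f\in G$ with $t_1(f)=0$ lies in $Z$. Such an $f$ preserves almost all of the parts of $Y$ that meet $R_1$. It fixes almost all of these parts pointwise, since it has finitely many non-trivial cycles. Some $O_j$ contains infinitely many parts meeting $R_1$, and by transitivity every $O_j$ does. Hence each element of $K$ is $K'$-conjugate to one whose support is fixed pointwise by $f$. This proves the claim, and so $x_2,\ldots,x_d\in Z$.

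Apply Lemma \ref{nofinite} to a positive power of $x_1$ lying in $Z$. This gives $g\in Z\cap\langle x_1\rangle K'$ with no finite cycles. Let $z=g^Nx_2k$ be as in the Proposition. Here $k\in[K,g]K'=K'$. So $z\in Z$, and $x_1,z,x_3,\ldots,x_d$ generate $G$ modulo $K'$. They do so invariably by Lemma \ref{cyclic}. By the Proposition they invariably generate $G$.
\end{proof}

\begin{lem}
If $G$ is transitive and $Y_0=Y$, then $d_I(G)=d$.
\end{lem}
\begin{proof}
Here $G$ induces an abelian regular group on $Y$. An element $f\in G$ with $t_1(f)=0$ preserves some part, hence all parts, and so lies in $K$. Thus $K$ is the normal closure of $\{x_2,\ldots,x_d\}$, we have $G=K\langle x_1\rangle$, and $g:=x_1$ has no finite cycles. Define levels, $m$ and $F$ using this $g$. As $K$ preserves each level, $F$ is normal in $K$. For the same reason, restriction to levels $-m,\ldots,m$ is a homomorphism $\pi$ from $K$ to a finite group.

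Choose a list $c_1,\ldots,c_r$ of elements of $K'$ that includes all of $F$ and maps onto $\pi(K')$. Take $w\ge m$ such that these elements and $x_2,\ldots,x_d$ lie in $K[-w,w]$. Let
\[c:=\spr(x_2,c_1,\ldots,c_r)\in x_2K'.\]
We show that $g,c,x_3,\ldots,x_d$ invariably generate $G$. Let $H$ contain $g$ and conjugates $\tilde c,\tilde x_3,\ldots,\tilde x_d$ of the other elements, and put $L:=H\cap K$. Lemma \ref{cyclic} gives $HK'=G$. Since $g\in H$, we may take the conjugating elements in $K$. Then $\tilde x_j\in K[-w,w]$, and $\tilde c=\spr(\tilde x_2,\tilde c_1,\ldots,\tilde c_r)$ for some $K$-conjugates $\tilde x_2$ of $x_2$ and $\tilde c_i$ of $c_i$.

The group $\pi(L)$ contains $\pi(\tilde c^{\,g^{-s_i}})=\pi(\tilde c_i)$ for each $i\ge1$, and $\pi(K)=\pi(K')\pi(L)$. So $\pi(L)$ meets every conjugacy class of the finite group $\pi(K')$. Jordan's theorem gives $\pi(K')\le\pi(L)$, and hence $\pi(L)=\pi(K)$. It follows that $K$ and $L$ induce the same automorphisms of $F$. In particular $H\cap F$ is normal in $K$, and so $P:=\langle H\cap F^{g^v}:v\in\Z\rangle$ is normal in $G$.

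Let $a\in F$, say $a=c_i$. By the previous paragraph, some $L$-conjugate of $\tilde c$ has the form $\spr(a_0,\ldots,a_r)$ with $a_i=a$. Apply Lemma \ref{spread}, with indices $i$ and $0$, to this element and to $\tilde c$ or $\tilde x_j=\spr(\tilde x_j,1,\ldots,1)$. We get
\[[a^{g^v},\tilde x_j]\in H\cap F^{g^v}\le P\qquad(2\le j\le d,\ |v|\le2w).\]
For $|v|>2w$ these commutators are trivial. By Lemma \ref{fg}, each $\tilde x_j$ centralises $K'/P$, and therefore so does their normal closure $K$. Hence $[K,K']\le H$, and $H=G$ by Remark \ref{nil}.
\end{proof}

We turn to Theorem \ref{B}(ii). For finite metabelian groups, the sharp bound $2d-1$ is due to Detomi and Lucchini \cite{DL}. To reach it for the infinite group $G/K'$, we use two known facts from commutative algebra. The first is that finitely generated stably free modules over a commutative Noetherian ring of Krull dimension at most one are free \cite[Ch.~I, \S1]{Wei}. We include a proof of the second.

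\begin{lem}\label{radical}
Let $A$ be a finitely generated commutative ring of positive characteristic and Krull dimension at most one. Then each ideal $I$ of $A$ has the same radical as some principal ideal.
\end{lem}
\begin{proof}
We may assume that $A$ is reduced. Its normalisation $\tilde A$ is a finite product of finite fields and coordinate rings of smooth affine curves over finite fields. These have finite class groups, so some power of $I\tilde A$ is generated by one element $f_0$. The conductor $\mathfrak c\subseteq A$ is an ideal of finite index in $\tilde A$. In the finite ring $A/\mathfrak c$, all high powers of the image of $I$ are generated by a single idempotent $\epsilon$. A suitable high power $f$ of $f_0$ is idempotent modulo $\mathfrak c$ and generates the same ideal of $\tilde A/\mathfrak c$ as $\epsilon$. So $f\equiv\epsilon$ modulo $\mathfrak c$, and $f\in A$. Every prime of $A$ lies under a prime of $\tilde A$, so $f$ and $I$ lie in the same primes of $A$.
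\end{proof}

\begin{lem}
We have $d_I(G)\le2d-1$.
\end{lem}
\begin{proof}
By Lemma \ref{nofinite}, choose $g\in\langle x_1\rangle K'$ with no finite cycles. Let $Q:=G/K'$ and $M:=Q'\le K/K'$. By Lemma \ref{fg}, $K/K'$ is a finitely generated $\Z[g^{\pm1}]$-module of finite exponent, and hence so is $M$. Let $A$ be the image of $\Z[Q/M]$ in $\mathrm{End}(M)$. It embeds as a module in a finite power of $M$, so it is finite over $(\Z/e\Z)[g^{\pm1}]$ for some $e\in\N$. Let $\xi_i\in A$ be the image of $x_i-1$. By Lemma \ref{radical}, the ideal $I:=(\xi_1,\ldots,\xi_d)$ has the same radical as some ideal $(f)$.

The module $M$ is generated by the images $m_{ij}$ of the commutators $[x_i,x_j]$. The Jacobi identity for metabelian groups gives $m_{ij}\xi_l+m_{jl}\xi_i+m_{li}\xi_j=0$. So $M$ is a quotient of the cokernel of the map $\bigwedge^3A^d\to\bigwedge^2A^d$ in the Koszul complex of $(\xi_1,\ldots,\xi_d)$. Over the localisation $A_f$ the $\xi_i$ generate the unit ideal, so this complex becomes exact. The cokernel then becomes isomorphic to the kernel of a surjection $A_f^d\to A_f$. This kernel is stably free, and so free of rank $d-1$.

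Hence there are $a_1,\ldots,a_{d-1}\in M$ that generate $M_f$. Let $P$ be their normal closure in $Q$. Then $M/P$ is annihilated by a power of $f$, and so by a power of $I$. Thus $Q/P$ is nilpotent.

Let $z=g^Nx_2k$ be as in the Proposition. Suppose that $H\le G$ contains conjugates of $x_1,z,x_3,\ldots,x_d$ and of lifts of $a_1,\ldots,a_{d-1}$, and let $U$ be its image in $Q$. Since $k\in G'$, we have $UQ'=Q$, and so $UP=Q$ by Remark \ref{nil}. As $P$ is abelian, $U\cap P$ is normal in $Q$, and therefore equals $P$. So $HK'=G$, and $H=G$ by the Proposition.
\end{proof}

It remains to show that the bounds are attained. Both examples use the following observation.

\begin{rem}\label{frob}
Let $V$ be a vector space over a finite field $\F$, and let $\zeta\in\F^\times$. Each element of $V\rtimes\langle\zeta\rangle$ outside $V$ is conjugate into $\langle\zeta\rangle$. So every invariable generating set of this group contains a spanning set of $V$.
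\end{rem}

\begin{lem}\label{ex1}
There is $G\le H_2$ with exactly two orbits, both infinite, such that $d(G)=d_I(G/\Res(G))=2$ and $d_I(G)=3$.
\end{lem}
\begin{proof}
Identify $X_2$ with $\Z$. Let $t\colon j\mapsto j+3$, and let $G:=\langle t,(1\;2)(0\;3\;6)\rangle$. Then $K=\bigoplus_{\Z}C_2\times\FAlt(3\Z)$. So $G/\Res(G)\cong C_2\wr\Z$, which has $d_I=2$ by Lemma \ref{cyclic}. Hence $d_I(G)\le3$.

Suppose that $u$ and $v$ invariably generate $G$. For each odd prime $p$, the group $C_2\wr\Z$ maps onto $\F_2(\zeta)\rtimes\langle\zeta\rangle$, where $\zeta$ has order $p$. Taking $p$ large, Remark \ref{frob} shows that one of the two elements, say $v$, lies in $K$. Then $u\notin K$, so $u^2$ has at least two infinite cycles on $3\Z$. Conjugate $v$ so that the part of its support in $3\Z$ lies in one of these cycles. Now $u$ and $v$ preserve the partition of $3\Z$ into cycles of $u^2$, whereas $G$ does not. This is a contradiction.
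\end{proof}

\begin{lem}
For each $d\ge2$ there are $n\in\N$ and $G\le H_n$ without finite orbits such that $d(G)=d$ and $d_I(G)\ge2d-1$.
\end{lem}
\begin{proof}
Take primes $p\ge2d$ and $q\equiv1\pmod p$. Let $V:=\F_q^{d-1}$, and let $\zeta\in\F_q^\times$ have order $p$. Let $\Phi$ be free of rank $d$, with its natural map onto $\F_p^d$. For each hyperplane $\Pi$ of $\F_p^d$, use Nielsen moves to choose a basis $y_1,\ldots,y_d$ of $\Phi$ such that $y_2,\ldots,y_d$ map into $\Pi$. Define a surjection $\Phi\to V\wr\Z$ by sending $y_1$ to a generator of $\Z$ and $y_2,\ldots,y_d$ to a basis of one copy of $V$. This gives a transitive action of $\Phi$ on $V\times\Z$. Let $G$ be the group induced on the disjoint union of these sets, one for each $\Pi$. Cutting each copy of $\Z$ into two rays makes $G$ a subgroup of some $H_n$, without finite orbits.

The hyperplanes intersect trivially, so the map $\Phi\to\F_p^d$ factors through $G$. Hence $d(G)=d$. For each $\Pi$ there is a surjection $G\to V\wr\Z\to V\rtimes\langle\zeta\rangle$, under which the preimage of $V$ is the preimage of $\Pi$.

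Suppose that $S$ invariably generates $G$ and $|S|\le2d-2$. At least $d$ elements of $S$ have non-zero image in $\F_p^d$, so at most $d-2$ have image zero. As $|S|<p$, some hyperplane $\Pi$ contains none of the non-zero images. In the corresponding quotient, at most $d-2$ elements of $S$ map into $V$. This contradicts Remark \ref{frob}.
\end{proof}

With these examples, the proofs of Theorems \ref{B} and \ref{C} are complete.

\end{document}
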